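\documentclass[letterpaper,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ib}{{\bar\imath}}

\title{Two-Controller LQG Control to Within\\ a Bounded Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider linear-quadratic-Gaussian (LQG) control by two controllers that observe a plant separately and can signal to each other through it. The plant, the dimensions and the horizon are arbitrary, and the controllers may also have messages to embed in their actions. We give a cut-set lower bound on the optimal cost, which is the value of a convex program. We then show that a strategy built from linear maps and dithered rounding attains this bound once the rates are reduced by $24dL$ bits per step. Here $d$ bounds the dimension of an observation or an action, and $L$ is the horizon, or the sharing delay if the controllers eventually share their data. The optimal tradeoff between cost and rate in the long-vector limit is thus determined to within a gap that does not depend on the gains, the noise covariances, the cost weights or the state dimension. A gap linear in $d$ is unavoidable for this bound. The strategy also works for a single copy of the plant, with an additional gap that is doubly logarithmic in the required accuracy.
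\end{abstract}

\section{Introduction}

When two controllers act on one plant, each action is both a control and a transmission. A control theorist would like to know what this implicit communication is worth. An information theorist sees a two-way channel with memory, with interference partly known to each sender, and with sources that must be described by many different deadlines. Linear strategies are optimal if the controllers share their data after one step~\cite{SA}. With a longer delay the problem contains Witsenhausen's counterexample~\cite{W}, whose discrete version is hard even to approximate~\cite{PT,Ol}.

Much of the progress has come from asking for approximate optimality. Grover and Sahai~\cite{GS} approximated the cost of the long-vector version of the counterexample to within a constant factor, and Grover, Park and Sahai~\cite{GPS} did so for finite lengths. Grover, Wagner and Sahai~\cite{GWS} added an embedded message, which turns the problem into a tradeoff between cost and rate. They solved the case of perfect recovery, and later obtained a factor of $16$ for all rates~\cite{GWS2}. Choudhuri and Mitra~\cite{CM} sharpened the zero-rate converse, and Lu and Li~\cite{LL} recently determined when affine strategies are optimal in the counterexample. In all of these works each controller acts once. The closest multistage result that we know is that of Park and Sahai~\cite{PS}, who obtained a constant factor for a scalar plant over an infinite horizon.

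The purpose of these examples, as stated in~\cite{GWS}, was to open the way to a general theory like the one for relay networks. There, the cut-set bound is tight to within a number of bits that does not depend on the channel gains~\cite{ADT}. This paper proves such a theorem for all two-controller LQG problems with nonsingular observations and costs.

Our cuts are the ways of interleaving the two controllers' sequences of moves. Their values turn out to be sums of local terms. Each term is either a \emph{supply} of bits, available between two given times, or a \emph{demand} for bits, with a release time and a deadline. The cut inequalities are then Hall's condition for matching demands to supplies, and we show that each supply and each demand can be realized with a bounded loss.

The individual tools are borrowed. Expanding one entropy in two orders is the mechanism of the Csisz\'ar sum identity, and cuts in time were used for control in~\cite{PS}. Supplies are realized by dirty-paper coding~\cite{Costa} in its modulo form~\cite{ESZ}, layered as in source broadcasting~\cite{TDS}. Demands are met by Wyner--Ziv binning~\cite{WZ}. Moving a signal onto a grid so that it can be estimated goes back to~\cite{W,MS}.

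\section{Problem Statement}
\label{sec:prob}

Logarithms are to base $2$. At each time $t=1,\ldots,T$, controller $i\in\{1,2\}$ observes $y^i_t\in\mathbb{R}^d$ and chooses $u^i_t\in\mathbb{R}^d$. We write $\ib$ for the other controller and $u_t=(u^1_t,u^2_t)$. Eliminating the state of a linear plant with Gaussian disturbances gives
\begin{equation}
\label{eq:obs}
y^i_t=\eta^i_t+\sum_{j<t}D^i_{tj}u_j ,
\end{equation}
where $\eta=(\eta^i_t)$ is the zero-mean Gaussian vector that would be observed under zero control. Up to an additive constant that no strategy affects, a quadratic cost takes the form
\begin{equation}
\label{eq:cost}
\E\|M\eta+Nu\|^2 .
\end{equation}
We assume that $\Cov(\eta)$ is nonsingular and that $N$ has full column rank. The matrices are otherwise arbitrary. Shorter observations are padded with independent noise, and shorter actions with coordinates that are penalized and have no effect.

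Each controller remembers its own past. At time $t$ it also knows the other's observations and actions from times up to $t-L$, where $2\le L\le T$. The case $L=T$ means no sharing. Common randomness is allowed.

We call $k=(i,t)$ a \emph{move}, and write $y_k,u_k$ for its observation and action. For $t<T$, let $k^+=(\ib,t+1)$. As in~\cite{GWS}, the controllers operate jointly on $m$ independent copies of the plant, and the cost is averaged over the copies. Each move $k$ with $t<T$ has a rate $R_k\in\mathbb{R}$. Put $b_k=\lfloor mR_k\rfloor$.
\begin{itemize}
\item If $b_k>0$, an independent uniform message of $b_k$ bits is handed to the controller at move $k$. The other controller must recover it at move $k^+$.
\item If $b_k<0$, a noiseless link carries $|b_k|$ bits from move $k$ to move $k^+$.
\end{itemize}
Let $J(R)$ be the infimum of the limiting cost as $m\to\infty$, over strategies whose message error probability tends to zero. The ordinary control problem is $R=0$. For a number $c$, the vector $R+c$ has entries $R_k+c$.

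\section{Main Results}

\subsection{A cut-set lower bound on $J(R)$}

For $k=(i,t)$, let $e_k=\eta-\E[\eta\mid\eta_{<t},\eta^i_t]$, where $\eta_{<t}$ collects both controllers' components before time $t$. Call a positive semidefinite matrix $K$, indexed by $(\eta,u)$, \emph{causal} if its $\eta$-block is $\Cov(\eta)$ and it makes $u_k$ uncorrelated with $e_k$ for every $k$. Through~\eqref{eq:obs}, $K$ defines a zero-mean Gaussian law for $(y,u)$. We write $h_K$ for differential entropy under this law and $C(K)$ for the value of~\eqref{eq:cost}.

A \emph{cut} is a total order $\pi$ of the moves that keeps each controller's moves in time order, and puts $(i,j)$ before $(\ib,t)$ whenever $j\le t-L$. Its value is
\begin{equation}
F_\pi(K)=\sum_k h_K\big(y_k\,\big|\,(y_l,u_l):l<_\pi k\big)-h(\eta).
\end{equation}
Define
\begin{equation}
\label{eq:V}
V(R)=\inf\Big\{C(K):\ K\text{ causal},\ \ F_\pi(K)\ge\sum_{k:\,k^+<_\pi k}R_k\ \text{ for every cut }\pi\Big\}.
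\end{equation}

\begin{theorem}
\label{thm:lower}
For the problem of Section~\ref{sec:prob}, $J(R)\ge V(R)$ for every $R$. At $R=0$, the cost is at least $V(0)$ for every number $m$ of copies.
\end{theorem}

\begin{IEEEproof}
Take a strategy of finite cost with message error probability $p$. Let $K$ be the second-moment matrix of $(\eta,u)$, averaged over the copies. The action at $(i,t)$ is a function of the $m$ copies of $(\eta_{<t},\eta^i_t)$, the messages and the common randomness. Hence $K$ is causal, and $C(K)$ is the cost of the strategy.

Condition throughout on the common randomness. Let $O_k$ consist of the observations at move $k$, the link bits arriving there and the message handed over there. By induction along any cut, the variables $O_l$, $l\le_\pi k$, determine the actions, outgoing bits and message estimates of those moves. We compute the entropy of $(O_k)_k$, relative to the product of Lebesgue and counting measures, in two orders.

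In time order, link bits contribute nothing, and $y_k$ differs from $\eta_k$ by a known quantity. The total is
\[
m\,h(\eta)+\sum_k\max(b_k,0).
\]

Now use the order $\pi$. From each copy of $y_k$, subtract its best linear estimate under $K$ based on $(y_l,u_l)$, $l<_\pi k$, in the same copy. The Gaussian maximum-entropy bound and the concavity of $\log\det$ show that the observations contribute at most $m(F_\pi(K)+h(\eta))$. If $k<_\pi k^+$, a link from $k$ contributes nothing, and a message at $k$ contributes at most $b_k$. If $k^+<_\pi k$, a link contributes at most $|b_k|$, and a message contributes at most $1+pb_k$ by Fano's inequality. Comparing the two totals,
\[
mF_\pi(K)\ \ge\sum_{k:\,k^+<_\pi k}b_k-\sum_{k:\,b_k>0}(1+pb_k).
\]
This proves the claim for $R=0$.

For general $R$, take a sequence of strategies with bounded cost and $p\to0$. The matrices $K$ are bounded because $N$ has full column rank. Each conditional entropy in $F_\pi$ is an infimum, over linear estimators, of upper semicontinuous functions of $K$. So $F_\pi$ is upper semicontinuous, and every limit point is feasible in~\eqref{eq:V}.
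\end{IEEEproof}

The same representation shows that $F_\pi$ is concave in $K$, and nondecreasing in the semidefinite order. Thus~\eqref{eq:V} is a convex program. It can also be written compactly. A cut is a monotone path in the grid whose nodes record how many moves of each controller have been listed. The edge that lists $k$ has weight $h_K(y_k\mid\text{listed moves})$, less $R_k$ if $k^+$ is already listed. The constraints say that the shortest path has weight at least $h(\eta)$. With a potential at each node, this amounts to $O(T^2)$ log-determinant inequalities.

For the problem of~\cite{GWS}, with host $S$, modified host $X$, output $Y$ and estimate $\widehat X$, the cut that lists the decoder first gives
\[
R+I(S;Y,\widehat X)\le I(X;Y).
\]
Dropping $Y$ on the left gives the inequality used there. At zero rate, keeping $Y$ is the refinement of~\cite{CM}.

\subsection{The upper bound and the bounded gap}

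Let $J_0=\E\|M\eta\|^2$ be the cost of zero control. Write $Nu=\sum_kN_ku_k$, and let $\kappa\ge1$ be such that $\sum_k\|N_ku_k\|^2\le\kappa\|Nu\|^2$ for all $u$.

\begin{theorem}
\label{thm:upper}
Let $V(R)<V'<\infty$, $m\ge1$ and $\theta\ge0$, and put
\[
c=3dL\Big(8+\tfrac12\log\big(1+\tfrac{\theta}{m}\big)\Big).
\]
There is a strategy for $m$ copies at rates $R-c$ whose message error probability is at most $4dT^2e^{-\theta-m/2}$ and whose cost is at most
\[
V'+300\,\kappa dT^3(J_0+V')\,e^{-\theta/2-m/4}.
\]
\end{theorem}

Taking $\theta=0$ and $m\to\infty$, and using Theorem~\ref{thm:lower}, gives the main conclusion.

\begin{corollary}
\label{cor:gap}
For every problem of Section~\ref{sec:prob} and every $R$,
\[
V(R)\ \le\ J(R)\ \le\ V(R+24dL).
\]
\end{corollary}

For a fixed sharing delay the gap does not depend on $T$, so the inequalities pass to the upper and lower limits of the cost per step as $T\to\infty$. They also imply $J(-24dL)\le V(0)\le J(0)$: links of fixed capacity let our strategy match every strategy that has no links, whatever the gains. The next statement is the version for a single plant.

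\begin{corollary}
\label{cor:single}
Let $m=1$, $J_0>0$ and $0<\epsilon\le1$. Without links, every strategy costs at least $V(0)$. With links of
\[
\Big\lceil dL\Big(24+\tfrac32\log\big(1+2\ln(300\kappa dT^3/\epsilon)\big)\Big)\Big\rceil
\]
bits per step in each direction, a deterministic strategy costs at most $V(0)+4\epsilon J_0$.
\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{thm:upper} with $V'=V(0)+\epsilon J_0\le2J_0$ and $\theta=2\ln(300\kappa dT^3/\epsilon)$. Then fix a value of the common randomness whose cost is at most the average.
\end{IEEEproof}

The gap in bits becomes a factor in cost when the system contains noisy channels that are not too expensive.

\begin{corollary}
\label{cor:factor}
Suppose each move $k$ before time $T$ has an action coordinate $u'_k$ that affects only one coordinate $y'_{k^+}$ of $y_{k^+}$, where it is seen in independent unit-variance noise. Suppose it enters the cost only through a term $w_k(u'_k)^2$. Then
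\[
V(0)\le J(0)\le V(0)+2^{48dL}\Big(V(0)+\sum_kw_k\Big).
\]
\end{corollary}

\begin{IEEEproof}
Take $K$ feasible at $R=0$, and add to each $u'_k$ an independent Gaussian of variance $2^{48dL}(1+\E(u'_k)^2)$. No conditional variance decreases. If $k^+<_\pi k$, expand the entropy of $y_{k^+}$ with $y'_{k^+}$ last. The last conditional variance was at most $1+\E(u'_k)^2$, and it is now at least the added variance. So $F_\pi$ gains $24dL$ for each such $k$, and Corollary~\ref{cor:gap} applies.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\subsubsection{The reference system}
Fix $K$ feasible in~\eqref{eq:V} with $C(K)<V'$. After adding a small multiple of the identity to the $u$-block, we may assume that $K$ is nonsingular. All regressions below are computed under $K$, and are then used as fixed linear functions of $(y,u)$.

The \emph{items} of controller $i$ are $y^i_1,u^i_1,y^i_2,u^i_2,\ldots$, in that order. Regress $u^i_t$ on $y^i_t$ and on both controllers' items before time $t$:
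\begin{equation}
\label{eq:rule}
u^i_t=G^i_t(y^i_t,y_{<t},u_{<t})+\xi^i_t .
\end{equation}
Let $k=(i,t)$. The regressors span $\eta_{<t}$ and $\eta^i_t$. By causality, they and $u^i_t$ are uncorrelated with $e_k$, since $e_k$ is a linear function of $e_l$ for every earlier move $l$. Hence, under $K$, the vectors $\xi_t=(\xi^1_t,\xi^2_t)$ are independent of $\eta$ and of one another. Put $\Sigma_t=\Cov(\xi_t)$.

The rule~\eqref{eq:rule} is not available to controller $i$, because it uses the other controller's items. We will implement it with $\xi_t$ replaced by rounding errors and coded signals of smaller covariance.

\subsubsection{Supplies and demands}
A \emph{window} consists of a sender $i$ and times $j,t$ with $0<t-j<L$. Its receiver is $\ib$. It has four \emph{cells} $(a,b)$, with \emph{row} $a\in\{y^i_j,u^i_j\}$ and \emph{column} $b\in\{y^\ib_t,u^\ib_t\}$. The cells of a row or of a column are ordered as the items are.

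In a cell, let $\varepsilon$ and $\delta$ be the residuals of $a$ and $b$ after regression on the sender's items before $a$ together with the receiver's items before $b$. Let $I(a,b)$ be the mutual information of $\varepsilon$ and $\delta$ under $K$. The supply and the demand of the window are
\[
\sigma=I(u^i_j,y^\ib_t),\qquad \mu=I(y^i_j,u^\ib_t).
\]
A cut \emph{inverts} the window if it puts $(\ib,t)$ before $(i,j)$.

\begin{lemma}
\label{lem:cut}
$F_\pi(K)$ is the sum of $\sigma-\mu$ over the windows that $\pi$ inverts.
\end{lemma}

\begin{IEEEproof}
If $\pi$ is sorted by time, then $F_\pi(K)=0$, because $\xi$ is independent of $\eta$. Otherwise some $(\ib,t)$ immediately precedes some $(i,j)$ with $j<t$. The items $\mathcal C$ of the preceding moves are the sender's items before time $j$ and the receiver's items before time $t$. Swapping the two moves removes exactly this inversion, and lowers $F_\pi$ by
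\begin{align*}
&I(y^\ib_t;y^i_j,u^i_j\mid\mathcal C)-I(y^i_j;y^\ib_t,u^\ib_t\mid\mathcal C)\\
&\qquad=I(u^i_j;y^\ib_t\mid\mathcal C,y^i_j)-I(y^i_j;u^\ib_t\mid\mathcal C,y^\ib_t)=\sigma-\mu .
\end{align*}
Induct on the number of inversions.
\end{IEEEproof}

In each cell, choose canonical coordinates. These are invertible matrices $P,Q$ such that $P\varepsilon$ and $Q\delta$ have identity covariance and cross-covariance $\rho=\operatorname{diag}(\rho_1,\ldots,\rho_d)$, with $0\le\rho_\nu<1$. Put $s=(I-\rho^2)^{1/2}$, so that
\[
I(a,b)=\sum_\nu\log(1/s_\nu).
\]
Let $\varepsilon'$ be the residual of $\varepsilon$ given $\delta$, and $\delta'$ that of $\delta$ given $\varepsilon$. Then $P\varepsilon'=P\varepsilon-\rho Q\delta$ and $Q\delta'=Q\delta-\rho P\varepsilon$, and both have covariance $s^2$.

A linear function of the items splits uniquely into a sender's part and a receiver's part. Let $v,v',z,z'$ be the sender's parts of $P\varepsilon$, $P\varepsilon'$, $-Q\delta$ and $-Q\delta'$. Then
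\begin{equation}
\label{eq:cell}
v'=v+\rho z,\qquad z'=z+\rho v=\rho v'+s^2z .
\end{equation}
The following facts come directly from the definitions.
\begin{itemize}
\item[(F1)] The item $a$ enters $v'$ as $Pa$ and enters $z'$ as $\rho Pa$. No later item of the sender appears. The receiver can compute $v-P\varepsilon$ from its items before $b$, and $v'-P\varepsilon'$ from its items up to and including $b$.
\item[(F2)] Along a row, $\varepsilon'$ is the $\varepsilon$ of the next cell, and $P(\Cov\varepsilon-\Cov\varepsilon')P^{\mathsf T}=\rho^2$. In the first cell of row $u^i_j$, $\Cov\varepsilon=\Cov(\xi^i_j\mid\xi^\ib_j)$.
\item[(F3)] Along a column, $\delta'$ is the $\delta$ of the next cell. So the next $z$ is a fixed orthogonal matrix times $s^{-1}z'$. In the first cell, $z$ involves only shared items, or none, and the receiver knows it.
\item[(F4)] In the last cell of column $u^\ib_t$, $\delta'=\xi^\ib_t$. Write $g=s^{-1}z'$ for this cell. The part of $G^\ib_t$ that depends on the sender's items is $Q^{-1}sg$.
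\end{itemize}

\subsubsection{Two coding facts}
\begin{lemma}
\label{lem:code}
(a) For $\Lambda\ge1$, the points of $\mathbb Z^m$ can be given labels of at most $m\log(21\Lambda)$ bits, so that a point is determined by its label and any real vector within distance $\Lambda\sqrt m$ of it.

(b) For $\Lambda>0$, the torus $(\mathbb R/\mathbb Z)^m$ contains a code of at least $m\log(1/(17\Lambda))$ bits that corrects every error of norm at most $\Lambda\sqrt m$.
\end{lemma}

\begin{IEEEproof}
A ball of radius $r\sqrt m$ has volume at most $(r\sqrt{2\pi e})^m$. For (a), label greedily so that points within distance $2\Lambda\sqrt m$ get different labels. This uses at most $((2\Lambda+\frac12)\sqrt{2\pi e})^m\le(10.5\Lambda)^m$ labels. For (b), a maximal set with mutual distances above $2\Lambda\sqrt m$ has at least $(8.5\Lambda)^{-m}$ points. Rounding to a whole number of bits costs at most one bit in each case.
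\end{IEEEproof}

Put $\gamma=\sqrt{1+\theta/m}$ and $\beta=8+\log\gamma$, so that $c=3dL\beta$.

To \emph{round} a number $f$ with step $\Delta$, draw a fresh common dither $\omega$, uniform on $[0,1)$, and let $n$ be the integer nearest to $f/\Delta+\omega$. The rounded value is $\Delta(n-\omega)$. The rounding error is this value minus $f$. Rounding is done separately in each copy.

\subsubsection{What a controller sends}
At time $j$, after the decoding described below, controller $i$ performs the following steps. At time $T$ only the first is needed.
\begin{itemize}
\item[S1.] It forms a provisional action by evaluating $G^i_j$, with the vector $g$ of (F4) replaced by a decoded value $\check g$. The corresponding replacement changes the other controller's action by a vector $\phi^\ib_j$ that controller $i$ knows; see~\eqref{eq:phi}. Controller $i$ adds $B\phi^\ib_j$ to its provisional action, where $\E[\xi^i_j\mid\xi^\ib_j]=B\xi^\ib_j$. At $j=1$ there is nothing to replace, and $\phi=0$.
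\item[S2.] In each cell $(y^i_j,u^\ib_t)$, it rounds each coordinate $v'_\nu$ with step $s_\nu/2$.
\item[S3.] It goes through the cells of row $u^i_j$ in order, evaluating $v'$ at the current provisional action. Call a coordinate of such a cell \emph{strong} if $\rho_\nu^2\ge\frac12$. Each strong coordinate is rounded with step $\frac12$. The provisional action is then shifted by the rounding error times the $\nu$-th column of $P^{-1}$, which makes $v'_\nu$ equal to its rounded value. If the column of the cell is an action, the other coordinates are rounded with step $s_\nu/2$, without a shift.
\item[S4.] It evaluates the vector $g$ of column $u^\ib_{j+1}$ at the provisional action, and rounds it with step $\frac12$.
\item[S5.] Each strong coordinate of a cell $(u^i_j,y^\ib_t)$ is a \emph{pipe}. The bits assigned to it are encoded by Lemma~\ref{lem:code}(b) with $\Lambda=8\gamma s_\nu$, on a torus rescaled to side $\frac12$. Adding a fresh common dither modulo $\frac12$ gives a signal $p_\nu\in[-\frac14,\frac14)$ in each copy. The action is shifted by $p_\nu$ times the $\nu$-th column of $P^{-1}$. When all pipes are filled, the action is applied.
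\end{itemize}

Each coordinate rounded in an action column, or in S4, produces a vector of $m$ integers. Its label under Lemma~\ref{lem:code}(a), with $\Lambda=4\gamma/\Delta$, is a \emph{packet}. The packet belongs to the window of its cell, or to the window $(j,j+1)$ for S4. All packets of time $j$ are formed before S5, so they may be sent through pipes of time $j$.

\subsubsection{Routing}
We have $\log168<7.5$, and $\log(1/s_\nu)\le\frac12$ when $\rho_\nu^2<\frac12$. Lemma~\ref{lem:code} therefore gives the following totals in each window:
\begin{center}
\begin{tabular}{ll}
pipes of the cell $(u^i_j,y^\ib_t)$: & at least $m(\sigma-d\beta)$ bits,\\
packets of the cell $(y^i_j,u^\ib_t)$: & at most $m(\mu+d\beta)$ bits,\\
packets of the cell $(u^i_j,u^\ib_t)$: & at most $md\beta$ bits,\\
packets of S4, when $t=j+1$: & at most $md\beta$ bits.
\end{tabular}
\end{center}
At rates $R-c$, treat a message as one more packet, and a link as one more pipe, in the window $(j,j+1)$. A bit of a packet with window $(j,t)$ may use any pipe of the same sender whose window $(j',t')$ satisfies $j\le j'<t'\le t$.

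We check Hall's condition for sender $i$. Given a set of packet bits, let $\mathcal A$ be the set of windows nested in at least one of their windows. These bits can use exactly the pipes of $\mathcal A$. Order the moves so that $(\ib,t)$ precedes $(i,j)$ if and only if $t\le j$ or $(j,t)\in\mathcal A$. Since $\mathcal A$ is closed under passing to nested windows, this defines a cut, which inverts exactly $\mathcal A$.

Let $\mathcal J=\{j:(j,j+1)\in\mathcal A\}$. Every window of $\mathcal A$ starts at a time in $\mathcal J$, so $|\mathcal A|\le(L-1)|\mathcal J|$. The capacity of the pipes of $\mathcal A$ exceeds the length of all packets of $\mathcal A$ by at least
\[
m\Big[\sum_{\mathcal A}(\sigma-\mu)-3d\beta|\mathcal A|-\sum_{j\in\mathcal J}\big(d\beta+R_{(i,j)}-c\big)\Big]
\ \ge\ m|\mathcal J|\big(c-(3L-2)d\beta\big)\ \ge\ 0 .
\]
Here we used Lemma~\ref{lem:cut} and the feasibility of $K$. By Hall's theorem, every packet bit can be assigned its own position in a pipe. The assignment is fixed in advance, and unused positions carry zeros.

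\subsubsection{What a controller decodes}
The \emph{layer} of a cell in an action row is the total shift made for it in S3 and S5. For a given cell, let $\lambda$ be the sum of the layers of the later cells in its row. Let $\alpha$ be the sum of the S5 shifts of the earlier cells in its row. In an observation row, set $\alpha=\lambda=0$. Let $\tilde v$ denote the rounded values.

At time $t$, the receiver first reads the pipes of column $y^\ib_t$. For a strong coordinate, the final value of $v'$ satisfies
\[
v'_\nu=\tilde v_\nu+(P\alpha)_\nu+p_\nu+(P\lambda)_\nu .
\]
The receiver knows $\tilde v_\nu$ modulo $\frac12$ from the dither, $\alpha$ from the pipes that it read earlier, and $v'-P\varepsilon'$ by (F1). It therefore sees $p_\nu$ modulo $\frac12$, with error
\begin{equation}
\label{eq:err1}
(P\lambda-P\varepsilon')_\nu ,
\end{equation}
and it decodes the pipe. After this it holds all packets due at time $t$, and it knows $\alpha$ for every cell of column $u^\ib_t$.

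It then goes down column $u^\ib_t$, carrying an estimate $\bar z$ of $z$. In the first cell $\bar z=z$. Put $\bar v=\tilde v+P\alpha$. By construction,
\begin{equation}
\label{eq:vbar}
\bar v-v'=\chi-P\lambda ,
\end{equation}
where $\chi$ holds the rounding errors of the unshifted coordinates and is zero elsewhere. The receiver predicts $\bar v$ by $(v-P\varepsilon)+\rho\bar z$. By~\eqref{eq:cell}, the prediction error is
\begin{equation}
\label{eq:err2}
(\bar v-v')+P\varepsilon+\rho(z-\bar z).
\end{equation}
From this prediction and the packets it recovers $\tilde v$, and hence $\bar v$. It sets $\bar z'=\rho\bar v+s^2\bar z$ and passes to the next cell by (F3).

In the last cell, let $\tilde g$ be the value rounded in S4, and put $\check g=\tilde g+s^{-1}\rho P\alpha$. Let $q$ be the rounding error of S4. Let $r$ be $s^{-1}\rho P$ times the sum of the S5 shifts of the later cells in that row. By (F1) and (F4),
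\begin{equation}
\label{eq:phi}
\check g=g+q-r,\qquad \phi^\ib_t=Q^{-1}s(q-r).
\end{equation}
The sender knows $q$ and $r$, as S1 requires. The receiver predicts $\check g$ by $s^{-1}\bar z'$, with error
\begin{equation}
\label{eq:err3}
q-r+s^{-1}(z'-\bar z'),
\end{equation}
and recovers $\check g$ from the packets of S4.

\subsubsection{Second moments}
Consider first the \emph{ideal} system, in which every decoding step is given the correct answer. Condition on $\eta$, the messages and all earlier dithers. Each rounding error and each pipe signal is then uniform on its interval, because it involves a fresh dither. These variables are therefore centered, mutually independent and independent of $\eta$. A step of $\frac12$ gives variance $\frac1{48}$.

A strong coordinate contributes at most two such variables to a layer $\ell$. So $\Cov(P\ell)\preceq\rho^2/12$, and the S5 part of $P\ell$ has covariance at most $\rho^2/24$. By (F2), these bounds telescope along a row, giving
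\begin{equation}
\label{eq:tele}
\Cov(P\lambda)\preceq\frac{s^2}{12},\qquad
\Cov(r)\preceq\frac{I}{24},\qquad
\Cov\Big(\sum_{\text{row }u^i_j}\ell\Big)\preceq\frac1{12}\Cov(\xi^i_j\mid\xi^\ib_j).
\end{equation}

The ideal system obeys~\eqref{eq:obs} and~\eqref{eq:rule} with $\xi_t$ replaced by a vector $\zeta_t$. Listing the coordinates of controller $i$ first, the contribution of sender $i$ to $\zeta_t$ is
\[
\begin{pmatrix}\sum_{\text{row }u^i_t}\ell\\0\end{pmatrix}+\begin{pmatrix}B\\I\end{pmatrix}Q^{-1}s(q-r).
\]
In the same coordinates,
\[
\Sigma_t=\begin{pmatrix}\Cov(\xi^i_t\mid\xi^\ib_t)&0\\0&0\end{pmatrix}
+\begin{pmatrix}B\\I\end{pmatrix}\Cov(\xi^\ib_t)\begin{pmatrix}B\\I\end{pmatrix}^{\mathsf T},
\qquad \Cov(\xi^\ib_t)=Q^{-1}s^2Q^{-\mathsf T}.
\]
So the layers, the $q$-term and the $r$-term of each sender have covariances at most $\Sigma_t/12$, $\Sigma_t/48$ and $\Sigma_t/24$.

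Write $\zeta=\zeta'+\zeta''$, where $\zeta''$ collects the $r$-terms. Within $\zeta'$, and within $\zeta''$, different terms use different uniform variables. With $\Sigma=\operatorname{diag}(\Sigma_1,\ldots,\Sigma_T)$, it follows that
\[
\Cov\zeta\preceq2\Cov\zeta'+2\Cov\zeta''\preceq\Big(\frac{10}{24}+\frac4{24}\Big)\Sigma\preceq\Sigma .
\]
Since $\zeta$ is independent of $\eta$, \emph{the covariance of $(\eta,u)$ in the ideal system is at most $K$}. In particular, its cost is at most $C(K)$, and in it $\Cov(P\varepsilon)\preceq I$ and $\Cov(P\varepsilon')\preceq s^2$.

By~\eqref{eq:vbar} and~\eqref{eq:tele}, $s^{-1}(\bar v-v')$ has covariance at most $(\frac1{48}+\frac1{12})I\preceq\frac19I$. It involves only uniform variables of its own row. By~\eqref{eq:cell},
\[
s^{-1}(\bar z'-z')=\rho\,s^{-1}(\bar v-v')+s(\bar z-z),
\]
and the last term involves only uniform variables of earlier rows. Because $\rho^2+s^2=I$, induction down the column using (F3) shows that $\bar z-z$ and $s^{-1}(\bar z'-z')$ have covariance at most $\frac19I$. Thus errors do not accumulate, however long the column is.

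The triangle inequality now shows that~\eqref{eq:err1} has standard deviation at most $2s_\nu$. Each coordinate of~\eqref{eq:err2} and~\eqref{eq:err3} has standard deviation at most $2$.

\subsubsection{Decoding failures}
Let $X$ be a linear combination of independent centered Gaussian and uniform variables, with variance at most $\tau$. Then $\E e^{tX}\le e^{t^2\tau/2}$ for all real $t$. Averaging over a Gaussian $t$ gives $\E e^{X^2/(4\tau)}\le\sqrt2$. By Jensen's inequality, the same holds with $\|X\|^2$ in place of $X^2$ for a vector of such combinations with $\E\|X\|^2\le\tau$. For $m$ independent copies, Markov's inequality gives
\begin{equation}
\label{eq:tail}
\Pr\Big(\sum_{n=1}^m\|X_n\|^2>4\gamma^2m\tau\Big)\le2^{m/2}e^{-\gamma^2m}\le e^{-\theta-m/2}.
\end{equation}

In the ideal system, the errors~\eqref{eq:err1}, \eqref{eq:err2}, \eqref{eq:err3} and the vectors $N_ku_k$ are all of this form, and are independent across copies. Apply~\eqref{eq:tail} to each error coordinate, and to each $N_ku_k$ with $\tau_k=\E_K\|N_ku_k\|^2$. This gives at most $4dT^2$ bad events. Their union $\mathcal E$ has probability $p\le4dT^2e^{-\theta-m/2}$. Outside $\mathcal E$, each pipe error has norm at most $4\gamma s_\nu\sqrt m$ and each prediction error has norm at most $4\gamma\sqrt m$. These are the radii that our codes correct.

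The real strategy uses the decoders of Lemma~\ref{lem:code}, with one safeguard. If the sum of $\|N_ku_k\|^2$ over the copies would exceed $4\gamma^2m\tau_k$, the controller applies zero instead. By induction on time, the real and ideal systems agree outside $\mathcal E$. This proves the bound on the error probability.

The event $\mathcal E$ adds to the cost at most
\[
(2T+1)\Big(\sqrt{3p}\,J_0+4\gamma^2p\sum_k\tau_k\Big)
\le96\,dT^3e^{-\theta/2-m/4}\Big(J_0+\sum_k\tau_k\Big).
\]
Here we used the Cauchy--Schwarz inequality, $\E\|M\eta\|^4\le3J_0^2$ and $\gamma^2\le2e^{\theta/2}$. Finally,
\[
\sum_k\tau_k\le\kappa\,\E_K\|Nu\|^2\le2\kappa(J_0+V').
\]
This completes the proof of Theorem~\ref{thm:upper}.\hfill$\blacksquare$

\section{A numerical example and the size of the gap}

The cut-set bound is not exact, and the gap in Corollary~\ref{cor:gap} cannot be made sublinear in $d$. Take $T=L=3$ and $d=2n$. Let $S_1,S_2,Z_1,Z_2$ be independent standard Gaussian vectors in $\mathbb R^n$. At time $1$, controller $1$ sees $(S_1,S_2)$ and chooses $X\in\mathbb R^n$. Controller $2$ sees $Y_1=X+Z_1$ at time $2$ and estimates $S_1$. It sees $Y_2=X+Z_2$ at time $3$ and estimates $S_2$. Everything else is padding, and the cost is
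\[
\E\big[\|X\|^2+9\|S_1-\widehat S_1\|^2+\|S_2-\widehat S_2\|^2\big].
\]
Let $W$, $D_1$ and $D_2$ be the power and the two distortions per coordinate.

In~\eqref{eq:V}, take $X$ white and independent of the sources, and produce the estimates through independent Gaussian test channels. The cuts at $R=0$ reduce to $(1+W)D_1\ge1$ and $(1+2W)D_1D_2\ge1$. The choice $W=2$, $D_1=\frac13$, $D_2=\frac35$ gives $V(0)\le5.6n$.

Now take any strategy with links of $b$ bits per step and per copy. We follow Bergmans' argument~\cite{Berg}, conditioning on the common randomness. The average $\bar Y=(Y_1+Y_2)/2$ is sufficient for $X$, and $Y_1$ is $\bar Y$ plus independent noise of variance $\frac12$. Define $W'\ge0$ by
\[
h(\bar Y\mid S_1)=\frac{mn}2\log\big(2\pi e(W'+\tfrac12)\big).
\]
This definition and the conditional entropy power inequality give
\[
I(S_2;Y_1,Y_2\mid S_1)\le\frac{mn}2\log(1+2W'),\qquad
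I(S_1;Y_1)\le\frac{mn}2\log\frac{1+W}{1+W'} .
\]
Controller $2$ receives at most $2\lceil mb\rceil$ further bits. The Gaussian rate-distortion bound therefore yields
\[
J(-b)\ge n\,2^{-4b/n}\inf_{W,W'\ge0}\Big[W+9\,\frac{1+W'}{1+W}+\frac1{1+2W'}\Big].
\]
Minimizing over $W$ leaves $6\sqrt{1+W'}-1+(1+2W')^{-1}$, which is increasing in $W'$ and equals $6$ at $W'=0$. Hence $J(-b)\le V(0)$ requires $b\ge\frac n4\log\frac{15}{14}>d/100$.

Our guarantee, like that of~\cite{ADT}, is stated in bits and is most informative when the gains are large. The constant $24$ has not been optimized, and for the two-stage problem the specialized bounds of~\cite{GWS,GWS2,CM} are much sharper. Outside the setting of Corollary~\ref{cor:factor}, we have not shown that $J(0)$ is within a gain-independent \emph{factor} of $V(0)$. We also do not know whether the gap must grow with $L$, so the infinite-horizon problem with no sharing at all is not covered.

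\end{document}
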